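\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Podd}{P^{\mathrm{odd}}(G,R)}
\newcommand{\Pdom}{P^{\uparrow}_{\mathrm{odd}}(K_n)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\title{On parity constrained matching and cycle polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bipartite graph with $n$ nodes on each side and some edges colored
red, we study the convex hull of the perfect matchings with an odd number
of red edges. We give a complete linear description of this polytope. Its
inequalities arise from labeling the nodes with points of a finite
quasi-metric space, subject only to conditions on the numbers of nodes
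that carry the labels. We then determine how complicated the facets can
be. In the worst case, the number of facets and the largest coefficient
that is needed are both $2^{\Theta(n^2)}$, and a single facet can need
$\Theta(n^2)$ different coefficients. The best previous lower bounds for
the last two quantities were $\Omega(n)$ and $\Omega(\sqrt n)$. The same
orders of growth hold for the dominant of the odd cycle polytope. The
lower bounds extend to exact matching, even permutation, and cardinality
constrained cycle polytopes, and they yield bimodular integer programs in
$m$ variables with Chv\'atal rank $\Omega(m/\log m)$.
\end{abstract}

\section{Introduction}

Let $G=(U\cup V,E)$ be a bipartite graph with $|U|=|V|=n$, and let
$R\subseteq E$ be a set of \emph{red} edges. The other edges are
\emph{blue}, and two edges may be parallel if their colors differ. We
write edges as $e=uv$ with $u\in U$ and $v\in V$, and we set $s_e=-1$ for
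red and $s_e=1$ for blue edges. A perfect matching $M$ is \emph{odd} or
\emph{even} according to the parity of $|M\cap R|$. The \emph{odd-red
matching polytope} $\Podd$ is the convex hull of the incidence vectors of
the odd perfect matchings. Its counterpart for cycles is the \emph{odd
cycle dominant} $\Pdom$, the sum of the nonnegative orthant and the convex
hull of the incidence vectors of the odd cycles of $K_n$.

Linear functions can be minimized over both polyhedra in polynomial time.
The polytope $\Podd$ is a basic example of the integer hull of a bimodular
program, and it is the parity relaxation of the \emph{exact matching
polytope}, in which the number of red edges is prescribed. For both
reasons its facial structure has been studied, but no complete linear
description has been known. Table~\ref{survey} lists the closest earlier
work.

\begin{table}[ht]
\caption{\bf Earlier work on parity constrained polyhedra}\label{survey}
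\medskip\centering\small
\begin{tabular}{|rl|}\hline
Gr\"otschel, Pulleyblank \cite{GP}: & shortest odd cycles\\
Cunningham, Wang \cite{CW}; & facets of the even\\
Hood, Perkinson \cite{HP}: & \quad permutation polytope\\
Kaibel, Stephan \cite{KS}: & cardinality constrained cycle polytopes\\
Veselov, Chirkov \cite{VC}: & vertices of bimodular integer hulls\\
Artmann, Weismantel, Zenklusen \cite{AWZ}: & bimodular optimization\\
Jia, Svensson, Yuan \cite{JSY}: & extension complexity of $\Podd$\\
N\"agele, N\"obel, Zenklusen \cite{NNZ}: & facets of $\Podd$ and $\Pdom$\\
\hline
\end{tabular}
\end{table}

Jia, Svensson, and Yuan \cite{JSY} proved that $\Podd$ can have
exponential extension complexity. They asked whether it is described by
\begin{equation}\label{degree}
x(\delta(w))=1 \quad (w\in U\cup V),\qquad x_e\ge 0\quad (e\in E),
\end{equation}
together with the \emph{label constraints}, which in our notation read
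\begin{equation}\label{label}
x\bigl(\{e=uv : L(u)\ne s_eL(v)\}\bigr)\ge 1 .
\end{equation}
Here $L:U\cup V\to\{\pm1\}$ takes the value $-1$ an even number of times.
N\"agele, N\"obel, and Zenklusen \cite{NNZ} showed that this is not the
case. They found facets of $\Podd$ for which every integral inequality has
a coefficient of size $\Omega(n)$ and $\Omega(\sqrt n)$ different
coefficients. For $\Pdom$ they obtained $\Omega(n)$ for both quantities,
and for bimodular programs in $m$ variables $\Omega(m^{1/4})$ different
coefficients. Their results leave open what an exact description looks
like, and whether it can have polynomially bounded coefficients.

We settle both questions. Theorem~\ref{description} gives a complete
linear description of $\Podd$. Corollaries~\ref{upper} and~\ref{tight}
show that the number of facets and the largest coefficient are
$2^{\Theta(n^2)}$ in the worst case. Moreover, every integer vector occurs,
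up to scaling, in some facet (Theorem~\ref{universal}).

Our approach resembles an idea of Kaibel and Stephan \cite{KS}: a
restriction on the cardinality of a cycle should be expressed through
classes of \emph{nodes} rather than sets of arcs. The resulting
inequalities do not distinguish two nodes of one class. Hence, exchanging
such nodes in a tight cycle gives another tight cycle, and this is how they
are shown to define facets. For odd cycles, an example is the constraint
$x(A(S))+x(A(T))\ge1$ of \cite{KS}, where $S,T$ partition the nodes and
$A(S)$ denotes the set of arcs inside $S$. The label constraints are its
analogue for matchings. Our argument has two parts.

First, we allow many node classes. Let $X_k=\{\pm1,\dots,\pm k\}$, and let
$\Delta_k$ be the polytope of all functions $d:X_k\times X_k\to[0,1]$ with
\begin{equation}\label{metric}
\begin{array}{c}
d(p,p)=0,\qquad d(p,-p)=1,\qquad d(-p,-q)=d(p,q),\\[2pt]
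d(p,r)\le d(p,q)+d(q,r)
\end{array}
\end{equation}
for all $p,q,r\in X_k$. Symmetry of $d$ is not required. A labeling
$L:U\cup V\to X_k$ is \emph{balanced} if
\begin{itemize}
\item for each $j$, the sets $U$ and $V$ contain equally many nodes with a
label in $\{j,-j\}$, and
\item the number of nodes with a negative label is even.
\end{itemize}
A balanced labeling $L$ and a point $d\in\Delta_k$ define the \emph{metric
label inequality}
\begin{equation}\label{mli}
\sum_{e=uv\in E} d\bigl(L(u),s_eL(v)\bigr)\,x_e\ \ge\ 1 .
\end{equation}
For $k=1$ these are the constraints \eqref{label}. We show that $k=n$ is
enough for a complete description, and that $k=\Omega(n)$ is necessary.

Second, we use the exchange of nodes to impose equations. If a cycle stays
tight when either or both of two consecutive nodes are exchanged, then the
four coefficients between these nodes satisfy a linear equation. Such
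equations can express addition, so they can double a quantity again and
again. Linear systems have been encoded in other combinatorial polyhedra
before, for instance by Itai \cite{Itai} and by De Loera and Onn
\cite{DO}. An encoding that spends new nodes on each equation allows only
$O(n)$ doublings. The main step in our lower bound is to let $O(n)$ nodes
carry $n^2$ doublings.

Section~\ref{secdesc} contains the description and the upper bounds.
In Section~\ref{secfacets} we construct the facets that match these bounds.
Section~\ref{secother} transfers the results to the other polyhedra.

\section{The relationship between odd matchings and node labelings}
\label{secdesc}

The completeness proof below combines two known tools. An optimal odd
solution differs from an optimal unrestricted one by at most one cycle
\cite{VC,AWZ}, and shortest odd cycles are shortest paths in a double cover
\cite{GP}. Inequalities indexed by metrics are familiar from
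multicommodity flows \cite{OK}.

\begin{Lemma}\label{valid}
Every metric label inequality is valid for $\Podd$.
\end{Lemma}

\begin{proof}
Since $L$ is balanced, there is a bijection $\beta:V\to U$ with
$L(v)=t_vL(\beta(v))$, where $t_v\in\{\pm1\}$ and $\prod_v t_v=1$. Let $M$
be an odd perfect matching. For $e=uv\in M$ put $\pi(u)=\beta(v)$ and
$\epsilon_u=s_et_v$. Then $\pi$ is a permutation of $U$, the coefficient of
$e$ in \eqref{mli} is $d(L(u),\epsilon_uL(\pi(u)))$, and
$\prod_u\epsilon_u=-1$. Hence $\pi$ has a cycle
$u_1,\dots,u_h,u_{h+1}=u_1$ with $\epsilon_{u_1}\cdots\epsilon_{u_h}=-1$.
Set $\eta_1=1$ and $\eta_{i+1}=\eta_i\epsilon_{u_i}$. By \eqref{metric},
the edges of $M$ at $u_1,\dots,u_h$ contribute
\[
\sum_{i=1}^h d\bigl(\eta_iL(u_i),\eta_{i+1}L(u_{i+1})\bigr)
\ \ge\ d\bigl(L(u_1),-L(u_1)\bigr)=1 .
\]
All other coefficients are nonnegative.
\end{proof}

\begin{Theorem}\label{description}
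The polytope $\Podd$ is the solution set of \eqref{degree} and the
inequalities \eqref{mli}, where $L:U\cup V\to X_n$ is balanced and $d$ is a
vertex of $\Delta_n$.
\end{Theorem}

\begin{proof}
Let $P'$ be this solution set. By Lemma~\ref{valid}, $\Podd\subseteq P'$.
Since \eqref{mli} is linear in $d$, the points of $P'$ satisfy it for all
$d\in\Delta_n$. System \eqref{degree} describes the perfect matching
polytope of $G$, so we may assume that $G$ has a perfect matching.

Let $c\in\R^E$, and let $M$ be a perfect matching of minimum cost. By LP
duality we can add multiples of the degree equations to $c$ so that
$c\ge0$ and $c_e=0$ for $e\in M$. Let $\gamma\in[0,\infty]$ be the minimum
cost of an odd perfect matching. It suffices to show that $cx\ge\gamma$
for all $x\in P'$. This is clear for $\gamma=0$. So let $\gamma>0$, which
implies that $M$ is even.

Let $U=\{1,\dots,n\}$. For $v\in V$, denote by $m(v)$ the edge of $M$ at
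$v$ and by $\bar v\in U$ its other endnode. Put $L(u)=u$ for $u\in U$ and
$L(v)=s_{m(v)}\bar v$ for $v\in V$. This labeling is balanced because $M$
is even. Define a digraph on $X_n$ as follows. For each edge $e=uv$ and
each $\eta\in\{\pm1\}$, it has an arc of length $c_e$ from $\eta L(u)$ to
$\eta s_eL(v)$. Let $\dist$ be its distance function.

We claim that $\dist(p,-p)\ge\gamma$ for all $p$. Taking absolute values
turns a path from $p$ to $-p$ into a closed walk on $U$. In this walk an
edge $e=uv$ acts as an arc from $u$ to $\bar v$ with sign $s_es_{m(v)}$,
and the product of all signs is $-1$. So the walk contains a simple
directed cycle, possibly a loop, whose signs have product $-1$. Replace
$m(v)$ by $e$ in $M$ for every edge $e=uv$ of this cycle. The result is an
odd perfect matching whose cost is at most the length of the path. This
proves the claim.

Now let $\gamma'$ be any real number with $0<\gamma'\le\gamma$. By the
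claim, the function $d=\min\{1,\dist/\gamma'\}$ belongs to $\Delta_n$.
Moreover, $d(L(u),s_eL(v))\le c_e/\gamma'$ for each edge $e=uv$. Thus
\eqref{mli} and $x\ge0$ imply $cx\ge\gamma'$ on $P'$.
\end{proof}

We need a bound on the number of short integer vectors. For $0<\xi<1$,
summing $\xi^{\|y\|_1}$ over $y\in\Z^r$ gives
\begin{equation}\label{count}
\bigl|\{y\in\Z^r:\|y\|_1\le B\}\bigr|\ \le\
\xi^{-B}\Bigl(\frac{1+\xi}{1-\xi}\Bigr)^{r}.
\end{equation}
The second part of the next lemma is in the spirit of the bound of Graham,
Yao, and Yao \cite{GYY} for the metric cone.

\begin{Lemma}\label{sparse}
Let a polytope in $\R^D$ be given by inequalities with integral data whose
normal vectors have $\ell_1$-norm at most $3$. Then the coordinates of each
vertex have a common denominator of at most $3^D$, and there are at most
$24^D$ vertices.
\end{Lemma}

\begin{proof}
For each vertex choose $D$ linearly independent tight inequalities. The
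first claim follows from Cramer's rule and Hadamard's inequality. The
vertex is the unique optimum of the sum of the chosen normal vectors. This
sum is integral and has $\ell_1$-norm at most $3D$. Apply \eqref{count}
with $\xi=1/2$.
\end{proof}

\begin{Corollary}\label{upper}
The polytope $\Podd$ has $2^{O(n^2)}$ facets. Each of them is induced by an
inequality with integral coefficients between $0$ and $3^{2n^2}$.
\end{Corollary}

\begin{proof}
After identifying $d(p,q)$ with $d(-p,-q)$, Lemma~\ref{sparse} applies to
$\Delta_n$ with $D=2n^2$. There are at most $(2n)^{2n}$ labelings and at
most $2n^2$ edges. Now use Theorem~\ref{description}.
\end{proof}

For comparison, general $0/1$-polytopes of dimension $\Theta(n^2)$ can need
coefficients of size $2^{\Theta(n^2\log n)}$, see Alon and V\~u \cite{AV}.

\section{Facets of $\Podd$}\label{secfacets}

We identify the perfect matchings of $K_{n,n}$ with the permutations of
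$[n]=\{1,\dots,n\}$, and the edge $ij$ with the arc $(i,j)$. For
$\ell\ge3$, call a set $\cS$ of permutations \emph{$\ell$-admissible} if it
contains all cycles of length $\ell$ (with $n-\ell$ fixed points) but not
the identity. Let $P(\cS)$ be the convex hull of the corresponding
permutation matrices. If $G=K_{n,n}$ and $R=\{ij:i\ne j\}$, then the odd
perfect matchings form a $3$-admissible set. We treat all admissible sets
at once, starting with a fact from linear programming.

\begin{Lemma}\label{extract}
Let $P$ be a polyhedron, and let $ax\ge\alpha$ be valid for $P$ and tight
on a nonempty set $T\subseteq P$. Let $\chi$ be a linear combination of
differences of points of $P$, with $a\chi\ne0$. Then $P$ has a facet
$F\supseteq T$ such that $a'\chi\ne0$ for every inequality $a'x\ge\alpha'$
that induces $F$.
\end{Lemma}

\begin{proof}
Choose an inducing inequality $a_Fx\ge\alpha_F$ for each facet $F$. By LP
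duality, $a=\sum_F\lambda_Fa_F+b$, where $bx$ is constant on $P$, and
$\lambda_F\neq0$ only for facets that contain $T$. As $b\chi=0$, one of
these facets has $a_F\chi\ne0$. Any inequality inducing it has a normal
vector $\mu a_F+b'$ with $\mu\ne0$ and $b'x$ constant on $P$.
\end{proof}

\subsection{Equations obtained by exchanging nodes}

Let $I$ and $J$ be disjoint finite sets of \emph{rows} and \emph{columns}.
A \emph{rectangle} $Q=(i,i';j,j')$ consists of two different rows and two
different columns. For $z\in\R^{I\times J}$ put
\[
z[Q]=z_{ij}-z_{ij'}-z_{i'j}+z_{i'j'} .
\]
Thus $z[Q]=0$ says that these four entries are sums of node weights. A
\emph{rectangle system} is a set $\cE$ of rectangles, and $z$ \emph{solves}
$\cE$ if $z[Q]=0$ for all $Q\in\cE$.

To impose these equations we use a third set $\Pi$ of nodes, called
\emph{ports}. A \emph{port assignment} for $\cE$ consists of a map
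$p:\cE\to\Pi$ and matrices $f\in\R^{I\times J}$, $g\in\R^{J\times\Pi}$ with
the following properties.
\begin{itemize}
\item[(A1)] For $Q=(i,i';j,j')\in\cE$ and $\iota\in\{i,i'\}$, the minimum
of $f_{\iota h}+g_{h,p(Q)}$ over $h\in J$ is attained exactly at $j$ and
$j'$.
\item[(A2)] Different rectangles with the same port have no common column.
\end{itemize}
Once $f$ is fixed, any rectangle $Q=(i,i';j,j')$ with $f[Q]=0$ can be given
a \emph{private port} $p$. Just set $g_{hp}=-f_{ih}$ for $h\in\{j,j'\}$,
and choose $g_{hp}$ large for all other $h$.

Consider the digraph with arc set
$(I\times J)\cup(J\times\Pi)\cup(\Pi\times I)$. Its triangles are the
cycles $(i,j,p)$. For $Q=(i,i';j,j')\in\cE$, we call the four triangles in
$\{i,i'\}\times\{j,j'\}\times\{p(Q)\}$ \emph{prescribed}.

\begin{Lemma}\label{weights}
Let $\cE$ have a port assignment, and let $Q_0$ be a rectangle such that
$z[Q_0]\ne0$ for some solution $z$ of $\cE$. Then there are arc weights
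$w\ge1/4$ with $w[Q_0]\ne0$ such that all triangles have weight at least
$1$ and all prescribed triangles have weight exactly $1$.
\end{Lemma}

\begin{proof}
For $Q=(i,i';j,j')\in\cE$ and $h\in\{j,j'\}$ put $y_{h,p(Q)}=-z_{ih}$. Let
the remaining entries of $y\in\R^{J\times\Pi}$ be zero. This is well
defined by (A2). Set $f'=f+\epsilon z$ and $g'=g+\epsilon y$.

Fix $Q$ as above. The sum $z_{\iota h}+y_{h,p(Q)}$ has the same value for
$h=j$ and $h=j'$. For $\iota=i$ both values are zero, and for $\iota=i'$
they agree because $z[Q]=0$. Hence $f'$ and $g'$ still satisfy (A1) for all
small $\epsilon>0$. We choose such an $\epsilon$ with $f'[Q_0]\ne0$.

Let $w'$ agree with $f'$ on $I\times J$ and with $g'$ on $J\times\Pi$, and
put $w'_{pi}=-\min_h(f'_{ih}+g'_{hp})$. All triangles have nonnegative
$w'$-weight, and the prescribed ones have weight zero. Take
$w=1/3+\epsilon'w'$ with small $\epsilon'>0$.
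\end{proof}

\begin{Theorem}\label{transfer}
Let $\cE$ and $Q_0$ be as in Lemma~\ref{weights}. Let
$n\ge|I|+|J|+(\ell-2)|\Pi|$, and regard $I$ and $J$ as disjoint subsets of
$[n]$. For every $\ell$-admissible set $\cS$, the polytope $P(\cS)$ has a
facet with the following property. For each inequality $ax\ge\alpha$
inducing it, the restriction of $a$ to $I\times J$ solves $\cE$, and
$a[Q_0]\ne0$.
\end{Theorem}

\begin{proof}
Represent the ports by disjoint directed paths in $[n]\setminus(I\cup J)$
with $\ell-2$ nodes each. An arc entering a port now enters the first node
of its path, and an arc leaving it leaves the last node. Each triangle
$(i,j,p)$ becomes a cycle of length $\ell$. Let $x(i,j,p)\in P(\cS)$ be its
permutation matrix.

Extend the weights of Lemma~\ref{weights} to $[n]\times[n]$ by $0$ on the
diagonal and on the arcs of the paths, and by $1$ on all remaining arcs.
Then $wx\ge1$ is valid for $P(\cS)$. Indeed, each member of $\cS$ has a
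cycle that is not a loop. This cycle uses one of the remaining arcs, or it
comes from a triangle, or it passes at least two ports and has weight at
least $6/4$. The inequality is tight on the set $T$ of matrices of
prescribed triangles.

For a rectangle $Q=(i,i';j,j')$ and any port $p$, let
\[
\chi(Q)=x(i,j,p)-x(i,j',p)-x(i',j,p)+x(i',j',p).
\]
All entries outside $I\times J$ cancel, including those on the diagonal, so
$a\chi(Q)=a[Q]$ for every $a$. Apply Lemma~\ref{extract} to $wx\ge1$, $T$,
and $\chi(Q_0)$. If $ax\ge\alpha$ induces the resulting facet, then
$a[Q_0]\ne0$. Moreover, $ax$ is constant on $T$. Choosing $p=p(Q)$ shows
that $a[Q]=0$ for all $Q\in\cE$.
\end{proof}

\subsection{Facets with large coefficients}

The next lemma provides $k^2$ doublings on $O(k)$ nodes. Its geometric
meaning is simple. Three columns turn each row into a point of the plane,
and a rectangle equation places two such points on a line in one of three
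fixed directions. Take a triangle with sides in these directions, and draw
through each vertex the parallel to the opposite side. The new triangle is
twice as large. We run $k$ chains of $k$ such steps on the same rows, and
a convex quadratic function lets the chains share their ports.

\begin{Lemma}\label{dense}
For every $k\ge1$ there are sets $I,J,\Pi$ with $|I|+|J|=6k+3$ and
$|\Pi|\le29k-20$, and rectangles $Q_0,\dots,Q_K$, where $K=k^2$, with the
following property. For each $\theta\in\{1,-2\}^K$ there is a rectangle
system $\cE_\theta$ such that
\begin{itemize}
\item[(i)] every solution satisfies $z[Q_i]=\theta_i\,z[Q_{i-1}]$ for
$i=1,\dots,K$;
\item[(ii)] some solution satisfies $z[Q_0]=1$;
\item[(iii)] $\cE_\theta$ has a port assignment with port set $\Pi$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $I=\{0,\dots,k\}\times\Z_3$ and $J=\{1,\dots,k\}\times\Z_3$. The three
columns $(b,h)$, $h\in\Z_3$, form \emph{block} $b$. For a row $\rho$ put
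\[
\varphi^b_h(\rho)=z_{\rho,(b,h+1)}-z_{\rho,(b,h+2)} .
\]
Then $\sum_h\varphi^b_h(\rho)=0$, and
$\varphi^b_h(\rho)=\varphi^b_h(\rho')$ is a rectangle equation.

Consecutive blocks run through the rows in opposite directions. For
$0\le t\le k$ and $j\in\Z_3$, let $\rho^b_{t,j}=(t,j)$ if $b$ is odd, and
$\rho^b_{t,j}=(k-t,j)$ if $b$ is even. Note that
$\rho^b_{k,j}=\rho^{b+1}_{0,j}$. The system $\cE_\theta$ consists of three
families.
\begin{itemize}
\item[(E1)] For all $b$ and $h$:
$\varphi^b_h(\rho^b_{0,h+1})=\varphi^b_h(\rho^b_{0,h+2})$.
\item[(E2)] For all $b$, $0\le t<k$, and $j\ne h$:
\[
\varphi^b_h(\rho^b_{t+1,j})=
\begin{cases}
\varphi^b_h(\rho^b_{t,h})&\text{if }\theta_{(b-1)k+t+1}=-2,\\
\varphi^b_h(\rho^b_{t,j})&\text{if }\theta_{(b-1)k+t+1}=1.
\end{cases}
\]
\item[(E3)] For $b<k$ and $h\in\{1,2\}$: the rectangle with rows
$\rho^b_{k,1},\rho^b_{k,0}$ and columns $(b,h),(b+1,h)$.
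\end{itemize}
Let $Q^b_t=(\rho^b_{t,1},\rho^b_{t,0};(b,1),(b,2))$, so that
$z[Q^b_t]=\varphi^b_0(\rho^b_{t,1})-\varphi^b_0(\rho^b_{t,0})$. Put
$Q_0=Q^1_0$ and $Q_{(b-1)k+t}=Q^b_t$ for $1\le t\le k$.

\smallskip
(i) Fix a solution and a block $b$, and omit the index $b$. By (E1), (E2),
and induction on $t$, the number $\varphi_h(\rho_{t,j})$ has the same value
$c_{t,h}$ for both $j\ne h$. Let $S_t=\sum_hc_{t,h}$. Since the three forms
sum to zero on each row,
\begin{equation}\label{corner}
\varphi_h(\rho_{t,h})=c_{t,h}-S_t .
\end{equation}
In particular, $z[Q^b_t]=S_t$. In the first case of (E2) we get
\[
c_{t+1,h}=c_{t,h}-S_t,\qquad\text{hence}\qquad S_{t+1}=S_t-3S_t=-2S_t .
\]
In the second case $c_{t+1,h}=c_{t,h}$, hence $S_{t+1}=S_t$. Finally, the
difference of the two equations (E3) is $z[Q^b_k]=z[Q^{b+1}_0]$.

\smallskip
(ii) In block $b$, start with $c_{0,0}=\theta_1\cdots\theta_{(b-1)k}$ and
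$c_{0,1}=c_{0,2}=0$, and define $c_{t,h}$ by the recursion above. Prescribe
$\varphi_h(\rho_{t,j})=c_{t,h}$ for $j\ne h$, and use \eqref{corner} for
$j=h$. The three values prescribed for a row sum to zero. So they are
realized by unique entries with $z_{\rho,(b,2)}=0$. Then (E1) and (E2)
hold, and (E3) is trivial for $h=2$. For $h=1$ it reads
$z[Q^b_k]=z[Q^{b+1}_0]$, which holds by the choice of $c_{0,0}$.

\smallskip
(iii) Put $f_{(s,j),(b,h)}=-6bs$. A rectangle of (E1) or (E3) has two rows
with the same first coordinate, so $f$ solves it. We give these $5k-2$
rectangles private ports.

An equation (E2) with parameters $b,t,h,j$ has rows with first coordinates
$s$ and $s+1$, in some order, where $0\le s<k$. Assign to it the port
$(3b-s,h,j)$. As $4-k\le3b-s\le3k$, we need at most $6(4k-3)$ such ports.
The port and the block together determine the equation, which gives (A2).
Define
\[
g_{(b',h'),(r,h,j)}=9b'^2-6b'r+[h'=h],
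\]
where the bracket is $1$ if $h'=h$ and $0$ otherwise. For a row with first
coordinate $s'\in\{s,s+1\}$ and $r=3b-s$, the sum in (A1) at the column
$(b',h')$ is
\[
(3b'-r-s')^2-(r+s')^2+[h'=h].
\]
Since $r+s'\in\{3b,3b+1\}$, the first square is at most $1$ for $b'=b$ and
at least $4$ otherwise. So the minimum is attained exactly at $(b,h+1)$ and
$(b,h+2)$. These are the two columns of the equation, and (A1) follows.
\end{proof}

\begin{Theorem}\label{main}
Let $\ell\ge3$, $k\ge1$, $n\ge35(\ell-2)k$, and let $\cS$ be
$\ell$-admissible. Then $P(\cS)$ has at least $2^{k^2}$ facets. One of them
has the following two properties.
\begin{itemize}
\item[(i)] Every integral inequality inducing it has an off-diagonal
coefficient of absolute value at least $2^{k^2-2}$.
\item[(ii)] Every inequality inducing it has at least $k^2/10$ different
off-diagonal coefficients.
\end{itemize}
\end{Theorem}

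\begin{proof}
Let $K=k^2$. By Lemma~\ref{dense} and Theorem~\ref{transfer}, each
$\theta\in\{1,-2\}^K$ gives a facet $F_\theta$ such that
\begin{equation}\label{signal}
a[Q_i]=\theta_1\cdots\theta_i\;a[Q_0]\ne0\qquad(i=0,\dots,K)
\end{equation}
for every inequality $ax\ge\alpha$ inducing it. The facet determines
$\theta$, so these $2^K$ facets are different.

Now let $\theta=(-2,\dots,-2)$. If $a$ is integral on $I\times J$, then
$|a[Q_K]|\ge2^K$. Since $a[Q_K]$ is a signed sum of four coefficients,
(i) follows.

Suppose that $a$ takes $r$ different values on $I\times J$. By
\eqref{signal}, the $2^K$ subset sums of $a[Q_1],\dots,a[Q_K]$ are
different. Each of them is an integral combination of the $r$ values, with
a coefficient vector of $\ell_1$-norm at most $4K$. Taking $\xi=19/20$ in
\eqref{count} gives
\[
2^K\le(20/19)^{4K}\,39^{\,r}\le2^{0.3K+6r}.
\]
Hence $r\ge K/10$.
\end{proof}

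\begin{Corollary}\label{tight}
Let $n\ge35$, $k=\lfloor n/35\rfloor$, $G=K_{n,n}$, and
$R=\{ij:i\ne j\}$. Then the conclusions of Theorem~\ref{main} hold for
$\Podd$. Thus both bounds of Corollary~\ref{upper} are tight up to the
constant in the exponent. Moreover, every description of $\Podd$ by
\eqref{degree} and metric label inequalities uses a label set $X_{k'}$ with
$k'\ge k/5$.
\end{Corollary}

\begin{proof}
Take $\ell=3$. An inequality \eqref{mli} with labels in $X_{k'}$ has at
most $2k'^2$ different coefficients. By \eqref{signal}, the facet
considered above is not induced by a nonnegativity constraint. Hence
$2k'^2\ge k^2/10$.
\end{proof}

\subsection{Facets with prescribed coefficients}

Single coefficients of a facet can be changed by adding degree equations,
but the sums $a[Q]$ cannot. We show that these sums can have arbitrary
rational ratios. The proof uses von Staudt's construction of addition.

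\begin{Theorem}\label{universal}
Let $q\in\Z^r\setminus\{0\}$ have encoding length $B$, and let $\ell\ge3$.
There is an $n_0=O(\ell B)$ with the following property. For $n\ge n_0$ and
every $\ell$-admissible set $\cS$, there are rectangles $Q_1,\dots,Q_r$ and
a facet of $P(\cS)$ such that $(a[Q_1],\dots,a[Q_r])$ is a nonzero multiple
of $q$ for every inequality $ax\ge\alpha$ inducing this facet.
\end{Theorem}

\begin{proof}
Binary expansion gives a system of $O(B)$ equations
$\tau_\lambda+\tau_\mu=\tau_\nu$ whose solution space is a line, on which
$\tau_0$ is a free parameter and $\tau_i=q_i\tau_0$ for $i=1,\dots,r$.

Take a single block of three columns, with forms
$\varphi_0,\varphi_1,\varphi_2$ as above, and a distinguished row $o$.
Associate with each row $\rho$ the point
\[
\bigl(X(\rho),Y(\rho)\bigr)=
\bigl(\varphi_1(\rho)-\varphi_1(o),\ \varphi_2(\rho)-\varphi_2(o)\bigr).
\]
Every choice of points with $o$ at the origin comes from a matrix $z$. A
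rectangle equation can require two rows to agree in $X$, in $Y$, or in
$X+Y$.

For each variable $\tau_\lambda$ introduce a row $\rho_\lambda$ with the
equation $Y(\rho_\lambda)=Y(o)$. For each equation
$\tau_\lambda+\tau_\mu=\tau_\nu$ introduce two new rows $\rho',\rho''$ and
require
\[
\begin{array}{c}
X(\rho')=X(o),\qquad (X+Y)(\rho')=(X+Y)(\rho_\mu),\\[2pt]
X(\rho'')=X(\rho_\lambda),\qquad Y(\rho'')=Y(\rho'),\qquad
(X+Y)(\rho'')=(X+Y)(\rho_\nu).
\end{array}
\]
These five equations can be satisfied if and only if
$X(\rho_\lambda)+X(\rho_\mu)=X(\rho_\nu)$. Let $Q_i$ be the rectangle with
$z[Q_i]=X(\rho_i)$, for $i=0,\dots,r$. Take $f=0$, give every rectangle of
the system a private port, and apply Theorem~\ref{transfer}.
\end{proof}

\subsection{Separation}

Separating the label constraints \eqref{label} is NP-complete \cite{NNZ}.
The larger class \eqref{mli}, however, can be separated in polynomial time.
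Let $x^*$ be a rational solution of \eqref{degree}. Optimization over
$\Podd$ is polynomial \cite{AWZ}. By the equivalence of optimization and
separation \cite{GLS}, we can therefore decide whether $x^*\in\Podd$. If
not, we obtain a vector $c$ such that $cx^*$ is less than the cost of every
odd perfect matching. Normalize $c$ as in the proof of
Theorem~\ref{description}, and choose $\gamma'$ with
$cx^*<\gamma'\le\gamma$. That proof then yields a violated inequality
\eqref{mli} from one assignment problem and a shortest path computation.

\section{Facets of the other polyhedra}\label{secother}

We say that a polyhedron has \emph{facet complexity at least $K$} if it has
at least $2^K$ facets, and one of them needs a coefficient of absolute
value at least $2^{K-2}$ in every integral inequality, and at least $K/10$
different coefficients in every inequality.

\subsection{Facets of the odd cycle dominant}

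\begin{Corollary}
Let $n\ge35$. Then the following statements hold.
\begin{itemize}
\item[(a)] $\Pdom$ is described by $x\ge0$ and the inequalities
$\sum_{uv\in E(K_n)}d(u,-v)\,x_{uv}\ge1$, where $d$ is a vertex of the
polytope of symmetric functions in $\Delta_n$.
\item[(b)] $\Pdom$ has $2^{O(n^2)}$ facets, each induced by an inequality
with integral coefficients between $0$ and $3^{2n^2}$.
\item[(c)] $\Pdom$ has facet complexity at least $\lfloor n/35\rfloor^2$.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) For symmetric $d$ we have $d(u,-v)=d(v,-u)$, so the coefficients are
well defined. An odd cycle $u_1,\dots,u_h$ has weight
\[
d(u_1,-u_2)+d(-u_2,u_3)+\dots+d(u_h,-u_1)\ \ge\ d(u_1,-u_1)=1 .
\]
Conversely, both sets have the nonnegative orthant as their recession cone.
So let $c\ge0$, and let $\gamma$ be the minimum cost of an odd cycle. We
may assume $\gamma>0$. For each edge $uv$ and $\eta\in\{\pm1\}$, join
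$\eta u$ and $-\eta v$ by an edge of length $c_{uv}$. A path from $p$ to
$-p$ yields a closed walk of odd length in $K_n$, so its length is at least
$\gamma$. Thus $d=\min\{1,\dist/\gamma\}$ is a symmetric member of
$\Delta_n$ with $d(u,-v)\le c_{uv}/\gamma$. Its inequality implies
$cx\ge\gamma$.

(b) Apply Lemma~\ref{sparse}.

(c) Forget the orientation in Lemma~\ref{weights}, and give weight $1$ to
all other edges of $K_n$. An odd cycle uses one of these other edges, or it
is a triangle $(i,j,p)$, or it has weight at least $5/4$. So $wx\ge1$ is
valid. The proofs of Theorems~\ref{transfer} and~\ref{main} now apply, with
$x(i,j,p)$ the incidence vector of the triangle.
\end{proof}

\subsection{Facets of cardinality and sign constrained polytopes}

\begin{Corollary}\label{others}
Fix $\ell\ge3$. Each of the following polytopes has facet complexity
$\Omega(n^2)$.
\begin{itemize}
\item[(a)] The convex hull of the perfect matchings of $K_{n,n}$ whose
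number of red edges lies in a given set $C$, where $R=\{ij:i\ne j\}$,
$\ell\in C$, and $0\notin C$. This includes the exact matching polytope
with $\ell$ red edges and every nonzero residue class for a fixed modulus.
\item[(b)] The convex hull of the even permutation matrices of order $n$.
\item[(c)] The convex hull of the simple directed cycles in the complete
digraph on $n$ nodes whose length lies in a given set
$C\subseteq\{2,\dots,n\}$ with $\ell\in C$.
\end{itemize}
\end{Corollary}

\begin{proof}
We apply Theorem~\ref{main}. The set in (a) is $\ell$-admissible. In (b),
swapping two columns maps the even permutations to the odd ones, which form
a $4$-admissible set. In (c), adding the coordinates
$x_{ii}=1-\sum_{j\ne i}x_{ij}$ is an affine isomorphism onto $P(\cS)$ for
an $\ell$-admissible set $\cS$. An inequality in the arc variables is then
an inequality for $P(\cS)$ with zero diagonal.
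\end{proof}

\subsection{Facets of bimodular integer hulls}

An integer program with constraints $Ay\le b$ in $m$ variables is
\emph{bimodular} if $A$ is integral, has rank $m$, and has all $m\times m$
subdeterminants in $\{0,\pm1,\pm2\}$. As in \cite{NNZ}, we use the natural
formulation of odd matchings.

\begin{Corollary}
For $m=n^2+1$ there is a bimodular integer program in $m$ variables such
that
\begin{itemize}
\item[(a)] its integer hull has facet complexity $\Omega(m)$, and
\item[(b)] its linear relaxation has Chv\'atal rank $\Omega(m/\log m)$.
\end{itemize}
\end{Corollary}

\begin{proof}
Take $G$, $R$, and $k$ as in Corollary~\ref{tight}. Add to \eqref{degree}
an integer variable $\zeta$ and the equation $x(R)-2\zeta=1$, and write all
equations as pairs of inequalities. A nonsingular $m\times m$ submatrix
contains exactly one of the two rows that involve $\zeta$. Expanding along
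the column of $\zeta$ gives $\pm2$ times a minor of a totally unimodular
matrix. So the program is bimodular.

(a) The integer hull is affinely isomorphic to $\Podd$. Eliminating $\zeta$
from an inequality adds the same number to the coefficients of all red
edges. The rectangles $Q_i$ consist of red edges, so this does not change
the sums $a[Q_i]$. Hence \eqref{signal} holds for the original
coefficients, and the proof of Theorem~\ref{main} applies.

(b) We use a standard bound. Let a nonempty polytope be given by an
integral system $Ay\le b$ with entries of $A$ bounded by $M$ in absolute
value. Every undominated Chv\'atal--Gomory cut has the form
$\lambda Ay\le\lfloor\lambda b\rfloor$, where $\lambda\ge0$ has at most $m$
nonzero entries and $\lambda A$ is integral. This cut follows from
$Ay\le b$ and the cut for $\lambda-\lfloor\lambda\rfloor$. So the closure
has an integral description with coefficients bounded by $mM$. In our case
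the $t$-th closure thus has coefficients bounded by $2m^t$. If it equals
the integer hull, then (a) gives $2m^t\ge2^{k^2-2}$, that is,
$t\ge(k^2-3)/\log_2m$.
\end{proof}

\section{Concluding remarks}

Conditions on the numbers of labeled nodes suffice to describe the odd-red
matching polytope, provided that the labels come from a quasi-metric space
with linearly many points. The description is indexed by the vertices of
$\Delta_n$, which we do not list. Theorems~\ref{main} and~\ref{universal}
show that no description with polynomially bounded coefficients exists, and
that any list of the facets has to accommodate arbitrary rational ratios.

The lower bounds use only that the identity is excluded while the short
cycles are allowed. The upper bounds do depend on parity, since they rest
on the fact that one cycle repairs an even matching. For the polytopes of
Corollary~\ref{others} we have no matching upper bound in general, so their
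largest coefficients may lie anywhere between $2^{\Omega(n^2)}$ and
$2^{O(n^2\log n)}$. We also do not know whether node labelings give
complete descriptions for moduli greater than two or for nonbipartite
graphs.

\end{document}
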